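\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Construction and Optimality of\\ Centred Allocations on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An allocation divides space into cells of equal volume, one for each point of a
stationary point process. It is centred if every point is the centre of mass of
its own cell. We show that every stationary ergodic simple point process of unit
intensity has a centred allocation with bounded cells. For the Poisson process we
determine how small the cells can be. The critical dimension is four, whereas for
ordinary allocations it is two. The optimal tail exponent of the cell radius is
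$d/2$ when $d\le4$, and the optimal tail is $\exp(-cr^d)$ when $d\ge5$.
\end{abstract}

\section{Introduction}

An allocation shares out $\R^d$ among the points of a point process, in a
shift-invariant way, so that each point gets a cell of volume one. We call it
\emph{centred} if each point lies at the centroid of its cell; see
\eqref{centred} below. Centroids of equal-volume tilings are a standard source of
very regular point patterns \cite{GJT}. Lotz and Klatt \cite{LK} proved that,
under a moment condition, they form a hyperuniform process when $d\le4$, and gave
counterexamples when $d\ge5$. This paper treats the converse problem: which point
processes consist of the centroids of such a tiling, and how large must the cells
be? For the Poisson process even existence has, to our knowledge, been open in
every dimension.

Two points are enough to show the difficulty. The interval $[0,2]$ can be split
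into two sets of measure one with centroids $1-a$ and $1+a$ only if $|a|\le1/2$.
So the right number of points in a box, even with the right barycentre, does not
allow us to allocate the box to them. By Jensen's inequality, every convex
function imposes a further constraint. Constructions that balance the mass box by
box are therefore not available.

We have two aims: to construct centred allocations, and to show that in the
Poisson case the constructions are optimal. Let $R_0$ be the radius of the typical
cell, measured from its point, and let $\bP^\circ$ be the Palm measure. For the
unit rate Poisson process we obtain centred allocations with
\[
\bP^\circ(R_0>r)\le
\begin{cases}
Cr^{-d/2}, & d\le 4,\\
C\exp(-cr^d), & d\ge5.
\end{cases}
\]
Conversely, every centred allocation has $\bE^\circ R_0^{d/2}=\infty$ when
$d\le4$, and the second bound is best possible up to the constants.

Section 2 gives the definitions and reduces the problem to one in which a
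location may be shared by several points.

Sections 3--6 contain the constructions. Section 3 proves existence, with bounded
cells, for all ergodic point processes. Section 4 tunes this construction to the
Poisson process and obtains the tail $r^{-d/2}$. Section 5 uses a different
method, based on the convex order, to obtain the tail $\exp(-cr^d)$ for $d\ge5$.
These constructions use additional randomness. Section 6 removes it for $d\ge3$,
keeping the same bounds for the distance from a typical location to its point.

Optimality is proved in Section 7. Section 8 closes with a remark on Palm
versions and on what is left open.

We finish the introduction with the related work. Allocations without the centroid
condition are studied in \cite{HP,HHP,CPPR,HS}. For the Poisson process with
$d\le2$, the moment of order $d/2$ of the allocation distance is always infinite;
see \cite{HL,HP}. For $d\ge3$ the tail $\exp(-cr^d)$ is attained by the matchings
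of \cite{HPPS}, which rest on \cite{Tal}, and by the allocation of Mark\'o and
Tim\'ar \cite{MT}. Thus the centroid condition destroys this tail when $d=3,4$,
and changes at most the constants when $d\ge5$. Holroyd and Martin \cite{HM}
impose a different geometric condition, namely bounded connected cells in the
plane. The effect of transports on fluctuations is studied in
\cite{DFHL,KLLY,LK}. The paper \cite{LK} is the closest to ours. It also raises
the general question of when small fluctuations yield a transport of low cost, and
our lower bound uses a Taylor expansion of the kind introduced there. Dimension
four is known to be critical for empirical measures tested against convex or twice
differentiable functions \cite{Br,Kl}. Multiscale matching goes back to
\cite{AKT}, and the use of a randomly shifted grid as a stationary independent
background is as in \cite{Th,LT}.

\section{Preliminaries on centred transports}

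Let $\lambda$ be Lebesgue measure on $\R^d$ and write $|B|=\lambda(B)$. The
letters $C$ and $c$ denote positive constants that depend only on $d$ and may
change from line to line. Let $\xi$ be a stationary simple point process of
intensity one, identified with its set of points.

A \emph{transport} is a family $(\kappa_x)_{x\in\xi}$ of random probability
measures on $\R^d$ such that the marked point process
$\{(x,\kappa_x(x+\cdot)):x\in\xi\}$ is stationary and
\[
\sum_{x\in\xi}\kappa_x=\lambda\quad\text{a.s.}
\]
It is \emph{centred} if a.s., for all $x\in\xi$,
\begin{equation}\label{centred}
\int|y|\,\kappa_x(dy)<\infty\qquad\text{and}\qquad\int y\,\kappa_x(dy)=x.
\end{equation}
It is an \emph{allocation} if each $\kappa_x$ is the restriction of $\lambda$ to
a set, the \emph{cell} of $x$. The cells then have volume one and partition $\R^d$
up to a null set. They need not be connected. A transport is a \emph{factor} if it
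is a measurable shift-equivariant function of $\xi$ alone.

Let $R_x\in[0,\infty]$ be the radius of the smallest closed ball about $x$ that
carries $\kappa_x$. Let $\bP^\circ$ be the Palm measure of the marked process. Let
$Y$ have distribution $\bE^\circ\kappa_0$ and put $X=|Y|$. The refined Campbell
theorem gives, for measurable $f\ge0$,
\begin{equation}\label{campbell}
\bE\sum_{x\in\xi}\int f(x,y-x)\,\kappa_x(dy)=\int\bE f(x,Y)\,dx.
\end{equation}
For an allocation, it follows that $X$ is distributed as the distance from the
origin to the point whose cell contains the origin. Clearly
$\bP(X>r)\le\bP^\circ(R_0>r)$. We refer to \cite{Kal} for Palm measures and for
the ergodic and weak convergence theory of random measures.

For a half-open cube $Q$ with centre $c_Q$ and side $L$, and a signed measure
$\mu$, put
\[
\psi_Q(y)=1_Q(y)\Big(1,\frac{y-c_Q}{L}\Big)\in\R^{1+d},\qquad
M_Q(\mu)=\int\psi_Q\,d\mu .
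\]
We call the first coordinate of $M_Q(\mu)$ the \emph{mass} and the other $d$
coordinates the \emph{moment}. We write $\|\cdot\|$ for the maximum norm.

By the next result it suffices to construct transports. The proof adapts
Lindenstrauss's proof \cite{Lin} of Lyapunov's convexity theorem.

\begin{theorem}\label{pure}
For every centred transport there is a centred allocation which is a measurable
equivariant function of it and which gives, for all $x\in\xi$ and all integers
$n\ge1$, the same mass to the shell $\{y:n-1<|y-x|\le n\}$.
\end{theorem}

\begin{proof}
The Voronoi cells of $\xi$ are a.s.\ bounded, because the convex hull of $\xi$ is
$\R^d$ \cite[Theorem 2.4.4]{SW}. Let $V$ be the Voronoi cell of $z\in\xi$. List
the points of $\xi$ as $x_1,x_2,\dots$ by their distance from $z$, breaking ties
lexicographically. Let $p_i$ be the density of $\kappa_{x_i}$. Let $G_i$ be the
finite set of functions on $V$ consisting of $1$, the coordinate functions, and
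the indicators of those shells about $x_i$ that meet $V$.

Consider the sequences $(q_i)$ in $L^\infty(V)$ with
\[
q_i\ge0,\qquad\sum_iq_i\le1,\qquad\int_Vq_ig=\int_Vp_ig\quad(g\in G_i).
\]
They form a nonempty convex set, compact in the product of the weak$^*$
topologies. Let $(q_i)$ be an extreme point. Taking $g=1$ shows that
$\sum_iq_i=1$ a.e. If some $q_i$ is not an indicator, there are $i\ne j$ and
$\varepsilon>0$ with $q_i,q_j\ge\varepsilon$ on a set of positive measure. This
set carries a nonzero function $f$ with $|f|\le\varepsilon$ that is orthogonal to
$G_i\cup G_j$. Replacing $(q_i,q_j)$ by $(q_i\pm f,q_j\mp f)$ contradicts
extremality. So there is a solution consisting of indicators.

Being such a solution is a Borel condition on the pair formed by the transport
seen from $z$ and the sequence $(q_i(z+\cdot))$. The Jankov--von Neumann theorem
\cite[Theorem 18.1]{Kec} gives a selection which is Borel outside a
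$\bP^\circ$-null set. Apply it at every $z\in\xi$, and let the cell of $x$ be the
union of the pieces it receives. Summing the constraints over the Voronoi cells
proves the theorem.
\end{proof}

\section{Construction in the ergodic case}

Our first construction serves the points in stages. Each stage uses up all but a
fraction $\eta$ of the remaining points and volume, except near places where these
are unevenly spread.

Fix $\eta\in(0,1/2]$ and lengths $L_0<L_1<\cdots$ such that the ratios
$b_k=L_{k+1}/L_k$ are integers. Put $m_k=\eta^kL_k^d$. Let $\cQ_k$ be the
partition of $\R^d$ into the cubes of the grid $U_k+L_k\Z^d$. Here $U_k$ is
uniform on $[0,L_k)^d$, $U_{k+1}-U_k\in L_k\Z^d$, and $(U_k)$ is independent of
$\xi$. This nested family of grids is stationary. In Sections 3 and 4 all
expectations are conditional on it. Since $\xi$ is stationary, they do not depend
on the position of the grids.

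We need some weights. The simplex with vertices $v_0=-(1,\dots,1)$ and
$v_i=v_0+2d\,e_i$, $1\le i\le d$, contains $[-1,1]^d$. So does its reflection,
whose vertices we call $v_{d+1+i}=-v_i$, $0\le i\le d$. Move each $v_i$ to a point
$z_i$ with $\|z_i-v_i\|\le1/2$. Comparing support functions shows that both
simplices still contain $[-1/2,1/2]^d$. For $x$ in this cube, let $\beta_i(x,z)$
be one half of the barycentric coordinate of $x$ at the vertex $z_i$. Then
\begin{equation}\label{beta}
\beta_i\ge0,\qquad\sum_{i=0}^{2d+1}\beta_i(x,z)=1,\qquad
\sum_{i=0}^{2d+1}\beta_i(x,z)z_i=x .
\end{equation}
Each $\beta_i$ is affine in $x$. Its coefficients are bounded and Lipschitz in
$z$, since the simplices have volume at least one. Put $\beta_i^0=\beta_i(0,v)$.

Before stage $k$ we have the unserved points $\xi_k\le\xi$ and the unused volume
$\lambda_k\le\lambda$, with $\xi_0=\xi$ and $\lambda_0=\lambda$. For $Q\in\cQ_k$
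put
\[
\Delta(Q)=\frac{1+\|M_Q(\xi_k-\eta^k\lambda)\|+\|M_Q(\lambda_k-\eta^k\lambda)\|}{m_k},
\qquad
\Delta^*(Q)=\max_{n\in\Z^d,\ \|n\|\le6d}\Delta(Q+L_kn).
\]
Let $K=K(d)\ge1$ be the constant fixed below. If $K\Delta^*(Q)>1/2$, no point of
$Q$ is served at this stage, and we put $\sigma_Q=0$. Otherwise call $Q$
\emph{active} and put
\[
u_Q=m_k\max\{\eta,K\Delta^*(Q)\},\qquad p_Q=1-u_Q/\xi_k(Q).
\]
Note that $u_Q\le m_k/2\le\xi_k(Q)$. Choose a subset $\sigma_Q$ of the points of
$\xi_k$ in $Q$ with
\begin{equation}\label{round}
\|M_Q(\sigma_Q)-p_QM_Q(\xi_k)\|\le d+1 .
\end{equation}
Such subsets exist. Indeed, the weightings of the points by numbers in $[0,1]$
that give exactly $p_QM_Q(\xi_k)$ form a nonempty polytope. At a vertex at most
$d+1$ weights are fractional, and we round these down. We choose $\sigma_Q$
uniformly among the subsets satisfying \eqref{round}, using independent randomness
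for each cube.

Let $Q_i=Q+L_kv_i$. If $Q$ is active then $\lambda_k(Q_i)\ge m_k/2$. Write the
barycentre of $\lambda_k(\cdot\mid Q_i)$ as $c_Q+L_kz_i$, and serve the points
$x\in\sigma_Q$ by
\[
\kappa_x=\sum_i\beta_i\Big(\frac{x-c_Q}{L_k},z\Big)\,\lambda_k(\cdot\mid Q_i).
\]
By \eqref{beta}, $\kappa_x$ has barycentre $x$. Also $R_x\le CL_k$. Put
\[
\tau_Q=\sum_{x\in\sigma_Q}\kappa_x,\qquad
\xi_{k+1}=\xi_k-\sum_{Q\in\cQ_k}\sigma_Q,\qquad
\lambda_{k+1}=\lambda_k-\sum_{Q\in\cQ_k}\tau_Q .
\]

We check that $\lambda_{k+1}\ge0$. Let $w_i(Q)$ be the mass that $Q$ draws from
$Q_i$ through the $i$th term of the measures $\kappa_x$. Suppose that $Q$ is active
and that $\Delta\le\delta$ on $Q$ and on all the $Q_i$. Then
\begin{equation}\label{near}
\|z_i-v_i\|\le2\delta,\qquad
\|M_Q(\sigma_Q)-(m_k-u_Q,0)\|\le(d+2)m_k\delta .
\end{equation}
Since $w_i(Q)$ is linear in $M_Q(\sigma_Q)$, with the coefficients of $\beta_i$,
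we get
\begin{equation}\label{draw}
|w_i(Q)-(m_k-u_Q)\beta_i^0|\le K_0m_k\delta,
\end{equation}
where $K_0$ depends only on $d$. Set $K=(2d+2)K_0+1$.

Now fix $Q'\in\cQ_k$ and let $\delta$ be the maximum of $\Delta(Q'+L_kn)$ over
$\|n\|\le4d$. Each of the cubes $Q=Q'-L_kv_i$ has $\Delta^*(Q)\ge\delta$. If
$K\delta>1/2$, nothing is drawn from $Q'$. Otherwise, by \eqref{draw}, the total
mass drawn is at most
\[
m_k(1-K\delta)+(2d+2)K_0m_k\delta=m_k(1-\delta)\le\lambda_k(Q').
\]
Mass is drawn proportionally to $\lambda_k$ on $Q'$, so $\lambda_{k+1}\ge0$.

Stages $0,\dots,k$ are invariant in distribution under $L_k\Z^d$. Hence the mean
mass drawn from a cube at stage $k$ equals the mean number of points served in it.
By induction,
\begin{equation}\label{equal}
\bE\lambda_k(Q)=\bE\xi_k(Q)\le m_k(1+\bE\Delta(Q)),\qquad Q\in\cQ_k.
\end{equation}
Suppose that $\bE\Delta\le1$ at every stage. Then $\xi_k$ and $\lambda_k$ have
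intensity at most $2\eta^k$ and decrease to zero, so $(\kappa_x)$ is a centred
transport with all $R_x$ finite. To verify this condition we control the variables
\[
F(Q)=\Delta^*(Q)\,1\{K\Delta^*(Q)>\eta\}.
\]

\begin{theorem}\label{ergodic}
Every stationary ergodic simple point process of intensity one on $\R^d$ has a
centred allocation with bounded cells.
\end{theorem}

\begin{proof}
Take $\eta=1/2$. A square-integrable function of $\xi$ that is invariant under
$L\Z^d$ expands in eigenfunctions of the shifts with frequencies in $L^{-1}\Z^d$.
There are only countably many eigenfrequencies. So for $L_0$ outside a countable
set, $\xi$ is ergodic under $nL_0\Z^d$ for every integer $n\ge1$. We use only such
$L_0$. Ergodicity under $L_k\Z^d$ persists when we adjoin the independent choices
of stages $0,\dots,k$.

Let $C$ be the constant in \eqref{rec} of Lemma \ref{onestep} below, and choose
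$\varepsilon\in(0,1/2)$ with $4C\varepsilon\le1/(4K)$. We choose the lengths
successively so that
\begin{equation}\label{ind}
m_k\ge1/\varepsilon\qquad\text{and}\qquad\bE F(Q)\le\varepsilon,\quad Q\in\cQ_k .
\end{equation}
By the mean ergodic theorem, $M_Q(\xi-\lambda)/|Q|\to0$ in $L^1$ as
$|Q|\to\infty$. So \eqref{ind} holds for $k=0$ if $L_0$ is large.

Assume \eqref{ind} for $k$, let $P\in\cQ_{k+1}$, and let $b_k\to\infty$. The
average of $F$ in \eqref{rec} converges in $L^1$ to its mean, and the average of
$\Delta/b_k$ tends to $0$ in $L^1$. So does the last term of \eqref{rec}, by
\eqref{bdry} and the bound $\|Z_Q\|\le4m_j$. Hence
\[
\Delta(P)\le\frac1{4K}+e(P),\qquad\text{where } e(P)\ge0\text{ and }\bE e(P)\to0 .
\]
It follows that $F(P)$ is at most twice the maximum of $e$ over the cubes
entering $\Delta^*(P)$. So \eqref{ind} holds for $k+1$ when $b_k$ is large.

Finally, \eqref{ind} gives $\bE\Delta\le1/(2K)+\varepsilon\le1$ at every stage.
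Now apply Theorem \ref{pure}.
\end{proof}

The following lemma was used above and will be used again in Section 4. Its
constants do not depend on $\eta$ or on the lengths $L_k$.

\begin{lemma}\label{onestep}
For $P\in\cQ_{k+1}$,
\begin{equation}\label{rec}
\Delta(P)\le\frac{C}{b_k^d}\sum_{Q\in\cQ_k,\,Q\subset P}
\Big(\frac{F(Q)}{\eta}+\frac{\Delta(Q)}{b_k}\Big)+\frac{C}{\eta m_k}
+\frac{\|M_P(\lambda_{k+1}-\xi_{k+1})\|}{m_{k+1}} .
\end{equation}
Moreover, with $Z_Q=M_P(\tau_Q-\sigma_Q)$,
\begin{equation}\label{bdry}
M_P(\lambda_{k+1}-\xi_{k+1})=M_P(\lambda-\xi)-\sum_{j=0}^k\ \sum_{Q\in\partial_jP}Z_Q ,
\end{equation}
where $\partial_jP$ is a non-random set of at most $C(L_{k+1}/L_j)^{d-1}$ cubes
of $\cQ_j$. For $Q\in\partial_jP$ we have $\|Z_Q\|\le4m_j$ and
$\|Z_Q-\bar Z_Q\|\le Cm_j\Delta^*(Q)$ with a non-random $\bar Z_Q$.
\end{lemma}

\begin{proof}
Consider the contribution of a cube $Q\in\cQ_k$, $Q\subset P$, to
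$M_P(\xi_{k+1}-\eta^{k+1}\lambda)$. If $K\Delta^*(Q)>\eta$, then both
$\xi_{k+1}(Q)$ and $\eta m_k$ are at most $Cm_k\Delta^*(Q)$, whether or not $Q$ is
active. The contribution is then at most $Cm_kF(Q)$.

Otherwise $u_Q=\eta m_k$ and $1-p_Q\le2\eta$. By \eqref{round}, up to an error of
$d+1$, the vector $M_Q(\xi_{k+1})$ has mass $\eta m_k$ and moment at most
$2\eta m_k\Delta(Q)$. This moment enters $M_P$ with the factor $1/b_k$. So the
contribution is at most $C+2\eta m_k\Delta(Q)/b_k$. Summing over $Q$ and using
$m_{k+1}=\eta b_k^dm_k$ gives \eqref{rec}.

The measures $\tau_Q$ and $\sigma_Q$ have the same integrals of affine functions.
So $Z_Q=0$ if $Q$ and all the $Q_i$ lie inside $P$, and also if they all lie
outside $P$. Letting $\partial_jP$ consist of the other cubes gives \eqref{bdry}.
The first bound on $Z_Q$ holds because $\|\psi_P\|\le1$ and $\sigma_Q(Q)\le2m_j$.
For the second, put
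\[
\bar Z_Q=(1-\eta)m_j\Big(\sum_i\beta_i^0\psi_P(c_{Q_i})-\psi_P(c_Q)\Big).
\]
If $Q$ is not active, the bound is immediate from $\Delta^*(Q)>1/(2K)$. If $Q$ is
active, then $M_P(\tau_Q)=\sum_iw_i(Q)\psi_P(c_Q+L_jz_i)$, because $\psi_P$ is
affine on each cube of $\cQ_j$. The bound follows from \eqref{near}, \eqref{draw}
and $0\le u_Q-\eta m_j\le Km_j\Delta^*(Q)$.
\end{proof}

\section{Construction in the Poisson case}

From now on $\xi$ is a Poisson process. In this section we run the same
construction with
\[
b_k=b\ge4,\qquad\eta=b^{-d/2},\qquad\text{so that}\qquad m_k=L_0^{d/2}L_k^{d/2}.
\]
The mass held back in a cube is then a fixed multiple of the standard deviation of
its number of Poisson points.

\begin{theorem}\label{low}
For every $d\ge1$, the unit rate Poisson process has a centred allocation with
$\bP^\circ(R_0>r)\le Cr^{-d/2}$ for all $r>0$.
\end{theorem}

\begin{proof}
Let $L_0\ge1$. Until $b$ and $L_0$ are chosen, constants do not depend on them.
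Write $\|\cdot\|_p$ for the $L^p$ norm and put $\delta_k=\|\Delta(Q)\|_4$,
$Q\in\cQ_k$.

Stage $j$ has range $CL_j$, and the $L_j$ grow geometrically. So for $Q\in\cQ_j$,
the variables $\Delta^*(Q)$, $\sigma_Q$ and $\tau_Q$ depend only on the Poisson
points and the random choices within distance $CL_j$ of $Q$. Let $W_Q$ be
functions of these variables. Splitting the cubes into boundedly many classes, on
each of which the $W_Q$ are independent, and expanding fourth powers gives
\begin{equation}\label{ros}
\Big\|\sum_Q(W_Q-\bE W_Q)\Big\|_4\le
C\Big(\sum_Q\|W_Q\|_2^2\Big)^{1/2}+C\Big(\sum_Q\|W_Q\|_4^4\Big)^{1/4}.
\end{equation}

For $Q\in\cQ_k$ we have $\|F(Q)\|_4\le C\delta_k$. Since
$F\le K(\Delta^*)^2/\eta$, we also have
$\bE F(Q)\le\|F(Q)\|_2\le C\delta_k^2/\eta$. By \eqref{ros}, for
$P\in\cQ_{k+1}$,
\[
\Big\|\frac1{\eta b^d}\sum_{Q\subset P}F(Q)\Big\|_4
\le C\eta^{-2}\delta_k^2+Cb^{-d/4}\delta_k .
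\]

Next, $M_P(\lambda_{k+1}-\xi_{k+1})$ has mean zero. For the mass this is
\eqref{equal}. For the moment it holds because stages $0,\dots,k$ are invariant in
distribution under reflection in $c_P$. (This is why we used two simplices and
chose $\sigma_Q$ uniformly.) So we may subtract from each term of \eqref{bdry} its
mean. Applying \eqref{ros} to $Z_Q-\bar Z_Q$ gives
\[
\|M_P(\lambda_{k+1}-\xi_{k+1})\|_4\le
CL_{k+1}^{d/2}+C\sum_{j=0}^km_j\delta_j\,b^{(k+1-j)(d-1)/2}.
\]
Since $m_{k+1}=m_jb^{(k+1-j)d/2}$, inequality \eqref{rec} now yields
\[
\delta_{k+1}\le C\Big(b^{-1/4}\max_{j\le k}\delta_j+\eta^{-2}\delta_k^2
+\eta^{-1}L_0^{-d/2}\Big).
\]
Also $\delta_0\le CL_0^{-d/2}$.

Choose $b$ so that $Cb^{-1/4}\le1/3$. Then choose $\varepsilon\in(0,1)$ so that
$C\eta^{-2}\varepsilon\le1/3$, and finally $L_0$ so that
$C\eta^{-1}L_0^{-d/2}\le\varepsilon/3$. By induction, $\delta_k\le\varepsilon$ for
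all $k$. Thus we obtain a centred transport. The points with $R_x>CL_k$ belong to
$\xi_k$, which has intensity at most $2(L_k/L_0)^{-d/2}$. Theorem \ref{pure}
completes the proof.
\end{proof}

\section{Construction in the high-dimensional Poisson case}

In this section $d\ge5$. Long moves must now be extremely rare, so we replace
them by many short moves made by different portions of the mass. We first treat a
periodic configuration.

Put $b=2\cdot5^{d+2}$ and $L_k=b^k$. Let $\cQ_k$ now consist of the cubes of the
grid $L_k\Z^d$, the cubes of \emph{level} $k$. The \emph{children} of a cube of
level $k\ge1$ are the cubes of level $k-1$ inside it. Let $sQ$ be the cube
concentric with $Q$ and $s$ times as wide. Put
\[
B_Q=\lambda(\cdot\mid5Q)-\lambda(\cdot\mid Q),\qquad\text{so that}\qquad
\sum_{Q\in\cQ_k}B_Q=0 .
\]
Let $\Pi_Q\mu$ be the signed measure on $Q$ with density of the form
$a_0+\sum_ia_i\operatorname{sign}(y-c_Q)_i$ and with $M_Q(\Pi_Q\mu)=M_Q(\mu)$. Its
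density is bounded by $C\|M_Q(\mu)\|/|Q|$, and $\Pi_Q\lambda$ is $\lambda$
restricted to $Q$.

Fix a top level $J$. Restrict $\xi$ to $[0,L_J)^d$ and extend it periodically,
keeping the name $\xi$. Put $\nu=\sum_{Q\in\cQ_J}\Pi_Q\xi$. Call a cube
\emph{good} if $|Q|/2\le\xi(Q)\le2|Q|$. We work on the event $G_J$ that the cubes
of level $J$ are good and $\nu$ has density at least $1/2$. As $J\to\infty$,
$\bP(G_J)\to1$ and the density of $\nu$ tends uniformly to $1$ in probability.

\medskip\noindent\emph{The first move.}
Starting from level $J$, split a cube into its children if it has positive level
and all its children are good, and continue with the children. The cubes at which
this stops are the \emph{leaves}. They are good and they partition $\R^d$. A point
$x$ in a leaf $Q$ of level $k$ is first moved according to
\[
\sum_{Q'\in\cQ_k}\ \prod_{i=1}^d\Big(1-\frac{|(x-c_{Q'})_i|}{L_k}\Big)_+\,
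\lambda(\cdot\mid Q').
\]
This is a probability measure on $3Q$ with barycentre $x$, and it gives $Q$ weight
at least $2^{-d}$. Let $\mu_Q$ be the sum of these measures over the points in
$Q$, and let $\mu$ be the sum of the $\mu_Q$ over all leaves. Then $\mu$ has
density at least $2c_0$ everywhere, where $c_0=2^{-d-2}$.

\medskip\noindent\emph{Decomposition of $\nu-\mu$.}
Below, sums over $Q'$ run over the children of $Q$ and are empty at level $0$.
Put $g_Q=\mu_Q-\Pi_Q\xi$ if $Q$ is a leaf, $g_Q=\sum_{Q'}\Pi_{Q'}\xi-\Pi_Q\xi$ if
$Q$ was split, and $g_Q=0$ otherwise. Then $\sum_Qg_Q=\mu-\nu$. Each $g_Q$ lives
on $3Q$ and integrates affine functions to zero. Put $A_Q=1$ at level $0$, and
\[
A_Q=\min\Big\{|Q|,\ \sum_{Q'}\|M_{Q'}(\xi-\lambda)\|\Big\}
\]
at higher levels. A leaf has $A_Q\ge|Q|/(2b^d)$, because at positive level one of
its children is not good. For a split cube the sum above is at most $|Q|$. In all
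cases, therefore, the density of $g_Q$ is bounded by $CA_Q/|Q|$.

For signed measures of bounded support, write $g\preceq h$ if
$\int\varphi\,dg\le\int\varphi\,dh$ for all convex $\varphi:\R^d\to\R$. Let $Q$
have level $k$, and call the cubes of the grid $(L_k/2b)\Z^d$ \emph{fine}. The
densities of $g_Q$, $B_Q$ and the $B_{Q'}$ are constant on fine cubes. For such a
measure $g$, let $\hat g$ be obtained by moving the mass of each fine cube to its
centre. By Lemma \ref{convex} below there is a constant $K_1=K_1(d)$ such that,
with all hats referring to this fine grid,
\begin{equation}\label{order}
0\preceq\hat B_Q,\qquad\hat g_Q\preceq K_1A_Q\hat B_Q,\qquad
\hat B_{Q'}\preceq\tfrac12\hat B_Q .
\end{equation}
Define recursively, for $Q$ of level $k\le J$,
\[
S_Q=K_1A_Q+\tfrac12\sum_{Q'}O_{Q'},\qquad N_k=\bE S_Q,\qquad O_Q=(S_Q-N_k)_+ .
\]
Here $S_Q$ is a function of the Poisson points in $Q$, and the expectation is
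unconditional. Put
\[
h_Q=(O_Q+N_k)B_Q-\sum_{Q'}O_{Q'}B_{Q'}-g_Q .
\]
By \eqref{order}, $\hat h_Q\succeq(O_Q+N_k-S_Q)\hat B_Q\succeq0$. Now sum $h_Q$
over all cubes of level at most $J$. The terms $N_kB_Q$ sum to zero at each level.
The terms $O_QB_Q$ telescope, and those of level $J$ sum to zero by periodicity.
Hence
\begin{equation}\label{sum}
\mu+\sum_Qh_Q=\nu .
\end{equation}

We next estimate the size of $h_Q$. By induction on the level, $S_Q\le2K_1|Q|$,
and adding a point in $Q$ changes $S_Q$ by at most $2K_1$. We use two standard
facts about a functional $S$ of a unit rate Poisson process on $Q$ that changes by
at most $\beta$ when a point is added:
\[
\operatorname{Var}S\le\beta^2|Q|,\qquad
\bP(S-\bE S>t)\le\exp\Big(-\frac t{2\beta}\log\Big(1+\frac t{\beta|Q|}\Big)\Big);
\]
see \cite[Theorem 18.7]{LP} and \cite[Proposition 3.1]{Wu}. The first gives
$\bE O_Q\le2K_1|Q|^{1/2}$ at every level, and hence $N_k\le C|Q|^{1/2}$. Put
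\[
a_Q=\frac{S_Q+N_k}{4K_1|Q|}\in(0,1].
\]
The density of $h_Q$ is bounded by $Ca_Q$, and the second fact gives
\begin{equation}\label{tail}
\bP(a_Q>t)\le C\exp(-ct^2|Q|),\qquad t>0 .
\end{equation}

\medskip\noindent\emph{The remaining moves.}
For $Q$ of level $k$ let $r_Q=L_ka_Q^{1/2}$. By Lemma \ref{short} below,
\[
h_Q=\int_{5Q}q_Q(y)\big(\pi_Q(y,\cdot)-\delta_y\big)\,dy,\qquad0\le q_Q\le C,
\]
where $\pi_Q(y,\cdot)$ is a probability measure on $5Q$ with barycentre $y$,
carried by the ball of radius $r_Q$ about $y$. Put
\[
t_Q=\sum\{a_P:\ P\text{ has level in }[k,J],\ 5P\cap5Q\ne\emptyset\},\qquad
n_Q=\lceil K_2(1+t_Q)^2\rceil,
\]
where $K_2=K_2(d)$ is large. We add $h_Q$ to $\mu$ in $n_Q$ equal instalments, at
the times $1/n_Q,2/n_Q,\dots,1$. Instalments due at the same time are made level
by level. Each level takes $5^d$ rounds, one for each class of cubes modulo
$5L_k\Z^d$, so the cubes $5Q$ within a round are disjoint. The whole procedure has
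period $5L_J$ and consists of finitely many rounds.

Consider any moment at time $t$. The fraction of $h_Q$ added so far is within
$1/n_Q$ of $t$. By \eqref{sum}, the current density $f$ therefore differs at $y$
from that of $(1-t)\mu+t\nu$ by at most
\[
\frac C{K_2}\sum_{Q:\,y\in5Q}\frac{a_Q}{(1+t_Q)^2}\le\frac C{K_2}.
\]
To see the inequality, list the cubes in the sum by decreasing level. Then $t_Q$
is at least the sum of the $a_P$ up to and including $Q$, so the sum is at most
$\int_0^\infty(1+s)^{-2}ds=1$. For large $K_2$ we thus always have
$f\ge c_0\ge q_Q/n_Q$.

An instalment can now be realised as follows. A particle at $y\in5Q$ jumps
according to $\pi_Q(y,\cdot)$ with probability $q_Q(y)/(n_Qf(y))$, and otherwise
stays. Start a particle at $x\in\xi$, apply the first move and then all the rounds,
and let $\kappa^J_x$ be the distribution of its final position. Its path is a
bounded martingale, so $\kappa_x^J$ has barycentre $x$. By \eqref{sum},
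$\sum_x\kappa_x^J=\nu$.

\begin{theorem}\label{high}
For $d\ge5$, the unit rate Poisson process has a centred allocation with
$\bP^\circ(R_0>r)\le C\exp(-cr^d)$ for all $r>0$.
\end{theorem}

\begin{proof}
We first bound the radii of the $\kappa_x^J$, uniformly in $J$. Fix a cube of
level $0$, with centre $x_0$, and a large integer $j$. Let $E_j$ be the event that
\[
a_P\le b^{-9(k-j)/4}
\]
for all $k$ with $j\le k\le J$ and all $P\in\cQ_k$ within distance $L_jL_k$ of
$x_0$. By \eqref{tail}, and since $d>9/2$,
\[
\bP(E_j^c)\le CL_j^d\sum_{i\ge0}\exp\big(-cL_j^d\,b^{(d-9/2)i}\big)
\le C\exp(-cL_j^d).
\]

Suppose that $E_j\cap G_J$ occurs, and follow a particle starting in the fixed
cube. Every leaf has $a_Q\ge1/(8b^d)$. So the leaf containing $x_0$ has level at
most $j+C$, and the first move has length at most $CL_j$.

Let $Q$ be a cube of level $k$ such that $5Q$ meets the ball of radius $L_j^2/2$
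about $x_0$. Each level contributes a bounded number of terms to $t_Q$, and the
terms of level at least $j$ are controlled by $E_j$. Hence
\[
n_Q\le C(1+(j-k)_+)^2,\qquad
r_Q\le\begin{cases}L_k,&k<j,\\ L_jb^{-(k-j)/8},&k\ge j.\end{cases}
\]
There are at most $n^2$ fractions in $(0,1]$ with denominator at most $n$, and a
particle jumps at most once per round. So the particle makes at most
$C(1+(j-k)_+)^4$ jumps of level $k$ from positions inside the ball. The total
length of these jumps, over all levels, is at most
\[
C\sum_{k<j}(1+j-k)^4L_k+C\sum_{k\ge j}L_jb^{-(k-j)/8}\le CL_j .
\]
For large $j$ the particle therefore never leaves the ball, and it travels a
distance at most $CL_j$. By the Cauchy--Schwarz inequality, the mean number of
points $x$ in the fixed cube for which $G_J$ occurs and $\kappa^J_x$ has radius
greater than $r$ is at most $C\exp(-cr^d)$, for all $r$ and $J$.

We now let $J\to\infty$. Let $\mathbb M$ be the disjoint union, over integers
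$n\ge1$, of the compact spaces of probability measures with barycentre $0$ on the
closed ball of radius $n$ about $0$. Give each $x$ the mark $\kappa_x^J(x+\cdot)$,
placed in the first space that contains it. Off $G_J$ use the empty configuration.
Shift everything by an independent uniform vector in $[0,5L_J)^d$. This gives
stationary point processes on $\R^d\times\mathbb M$ with intensity at most one, in
which the marks with $n>r$ have intensity at most $C\exp(-cr^d)$.

These processes are tight in the vague topology. Let
$\{(x,\kappa_x(x+\cdot))\}$ be a subsequential limit in distribution. It is
stationary and, by Fatou's lemma, obeys the same bound on the marks. Let $f$ be
continuous with compact support, and consider
\[
\sum_xf(x)\qquad\text{and}\qquad\sum_x\int f\,d\kappa_x .
\]
When restricted to marks with $n\le r$, both sums are vaguely continuous. By
Campbell's theorem, the omitted parts have $L^1$ norm at most
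$C\exp(-cr^d)\int|f|$, uniformly in $J$ and in the limit. So both sums converge in
distribution. It follows that the points of the limit form a unit rate Poisson
process and that $\sum_x\kappa_x=\lambda$. Theorem \ref{pure} completes the proof.
\end{proof}

Here is the reason for the dimension. At scale $L$ the density of points
fluctuates by about $L^{-d/2}$. Removing this fluctuation by centred moves costs a
variance of order $L^{2-d/2}$, which is summable over the scales exactly when
$d>4$. Centred moves can only spread mass out. The terms $N_kB_Q$ supply a uniform
amount of spreading, which can be reduced where needed. Where it is insufficient,
the shortfall $O_Q$ is handed to the next level.

It remains to prove the two lemmas used in the construction.

\begin{lemma}\label{convex}
We have $\hat B_Q\succeq0$, and $\hat B_{Q'}\preceq\frac12\hat B_Q$ for each child
$Q'$ of $Q$. If $g$ lives on $3Q$, has constant density on fine cubes and
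integrates affine functions to zero, then
$\hat g\preceq2\cdot5^d\,|g|(\R^d)\,\hat B_Q$.
\end{lemma}

\begin{proof}
Assume that $c_Q=0$, and let $L$ be the side of $Q$. Let $\varphi$ be convex. All
the measures in the lemma integrate affine functions to zero, so we may assume
that $\varphi\ge0$ and $\varphi(0)=0$. Let $H$ be the average of $\varphi$ over
the centres of the fine cubes in $5Q$.

If a fine cube in $Q$ has centre $y$, its image under multiplication by $5$ is a
union of $5^d$ fine cubes whose centres have mean $5y$. These images partition
$5Q$, and $\varphi(5y)\ge5\varphi(y)$. By Jensen's inequality, the average of
$\varphi$ over the fine centres in $Q$ is at most $H/5$. Hence
\[
\int\varphi\,d\hat B_Q\ge\tfrac45H\ge0 .
\]

A fine centre $y$ in $4Q$ is the mean of the $(2b+1)^d$ fine centres $y'$ with
$\|y'-y\|\le L/2$. These lie in $5Q$, which contains $(10b)^d$ fine centres. So
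$\varphi(y)\le5^dH$. By convexity $0\le\varphi\le5^dH$ on $\frac72Q$, which gives
the claim about $g$.

It also follows that $\varphi$ is Lipschitz on $3Q$, with constant $4\cdot5^dH/L$
in the maximum norm. Since $5Q'\subset3Q$, the oscillation of $\varphi$ on $5Q'$
is at most $20\cdot5^dH/b=2H/5$. This bounds $\int\varphi\,d\hat B_{Q'}$.
\end{proof}

\begin{lemma}\label{short}
Let $Q$ have side $L$. Let $h$ be a signed measure on $5Q$ whose density is
constant on fine cubes and bounded by $a$, and suppose that $\hat h\succeq0$. For
each $r\in(0,L]$ we can write
\[
h=\int_{5Q}q(y)\big(\pi(y,\cdot)-\delta_y\big)\,dy,\qquad0\le q\le Ca(L/r)^2,
\]
where $\pi(y,\cdot)$ is a probability measure on $5Q$ with barycentre $y$, carried
by the ball of radius $r$ about $y$.
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Let $\Lambda$ be the set of the $(10b)^d$ fine centres in
$5Q$. The negative and positive parts of $\hat h$ have the same mass
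$m\le Ca|Q|$, and $\hat h^-\preceq\hat h^+$. By Strassen's theorem \cite{St} there
is a martingale $(V_0,V_1)$ with marginals $\hat h^-/m$ and $\hat h^+/m$. (Taking
the lexicographically least coupling makes this choice measurable.)

Given $V_0$, reveal for one element of $\Lambda$ after another whether it equals
$V_1$. The conditional means of $V_1$ form a martingale with at most $(10b)^d$
steps, each having at most two outcomes. Consider a step from $y$ to the endpoints
of a segment through $y$. Mark on the segment its endpoints and the points whose
distance from $y$ is a multiple of $r$. Replace the step by the nearest-neighbour
martingale on the marked points, stopped at the endpoints. This is simple random
walk, except that absorption from a neighbour of an endpoint may be more likely.
So its mean duration is at most $C(L/r)^2$.

Adding up the expected numbers of steps of each type gives a finite sum
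\[
\hat h=\sum_iq_i(\pi_i-\delta_{y_i}),\qquad q_i\ge0,\qquad
\sum_iq_i\le Ca|Q|(L/r)^2 .
\]
Here $\pi_i$ has barycentre $y_i$ and lives in the convex hull of $\Lambda$,
within distance $r$ of $y_i$. Convolve with the uniform distribution on the cube
of side $L/2b$ centred at $0$. The left side becomes $h$. The right side takes the
required form, with $q\le(2b/L)^d\sum_iq_i$.
\end{proof}

\section{Construction without additional randomness}

Our last construction averages out the additional randomness and then applies
Theorem \ref{pure} again. The cells may then be unbounded, so the bounds are
stated for $X$.

\begin{theorem}\label{factor}
For $d\ge3$, the unit rate Poisson process has a centred factor allocation such
that, for all $r>0$, $\bP(X>r)\le Cr^{-d/2}$ if $d=3,4$, and
$\bP(X>r)\le C\exp(-cr^d)$ if $d\ge5$.
\end{theorem}

\begin{proof}
Take $(\kappa_x)$ from Theorem \ref{low} or Theorem \ref{high}. Let
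$\bar\kappa_0=\bE^\circ[\kappa_0\mid\xi]$ and define $\bar\kappa_x$, $x\in\xi$, by
equivariance. By the refined Campbell theorem,
\[
\bE\Big[f(\xi)\sum_x\bar\kappa_x(B)\Big]=\bE\Big[f(\xi)\sum_x\kappa_x(B)\Big]
=|B|\,\bE f(\xi)
\]
for all measurable $f\ge0$ and Borel sets $B$. So $(\bar\kappa_x)$ is a factor
transport, and it has the same distribution of $X$. Since $d\ge3$, we have
$\bE X<\infty$. Hence the barycentre commutes with the conditional expectation,
and $(\bar\kappa_x)$ is centred. Theorem \ref{pure} gives a centred factor
allocation with the same distribution of $\lceil X\rceil$.
\end{proof}

\section{Optimality in the Poisson case}

We now show that the exponents obtained above cannot be improved. For $d\le2$ the
first claim below is known \cite{HL,HP}, and its proof does not use the centroid
condition.

\begin{theorem}\label{lower}
If $d\le4$, every centred allocation for the unit rate Poisson process has
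$\bE X^{d/2}=\infty$. In every dimension $\bP(X>r)\ge\exp(-\omega_dr^d)$, where
$\omega_d$ is the volume of the unit ball.
\end{theorem}

\begin{proof}
The second bound is the probability that the ball of radius $r$ about the origin
contains no point.

Suppose that $d\le4$ and $\bE X^{d/2}<\infty$, and put $m=\lfloor d/2\rfloor$. Let
$\varphi\ne0$ be smooth with compact support, and let
$\varphi_L=\varphi(\cdot/L)$. Consider
\[
W_L=\int\varphi_L\,d(\lambda-\xi)
=\sum_{x\in\xi}\int\big(\varphi_L(y)-\varphi_L(x)\big)\kappa_x(dy).
\]
By the central limit theorem, $L^{-d/2}W_L$ has a non-degenerate normal limit. We
obtain a contradiction by showing that $\bE|W_L|=o(L^{d/2})$.

Expand $\varphi_L(x+h)$ about $x$ to order $m$. The integral over $x$ of the
absolute value of the remainder is at most a constant times
$L^d\min\{s^{m+1},s^m\}$, where $s=|h|/L$. By \eqref{campbell}, the contribution
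of the remainders to $\bE|W_L|$ is at most a constant times
\[
L^{d/2}\,\bE\big[X^{d/2}\min\{(X/L)^{m+1-d/2},(X/L)^{m-d/2}\}\big].
\]
The minimum is at most $1$ and tends to $0$. So this is $o(L^{d/2})$ by dominated
convergence.

For $1\le j\le m$, the term of order $j$ is
\[
\frac{L^{-j}}{j!}\sum_{x\in\xi}D^j\varphi(x/L)\cdot\int(y-x)^{\otimes j}\kappa_x(dy).
\]
The integrals are stationary marks with finite mean, and $\int D^j\varphi=0$. By
the mean ergodic theorem, applied to step function approximations of $D^j\varphi$,
this term is $o(L^{d-j})$ in $L^1$. This suffices for $(d,j)=(2,1)$ and $(4,2)$.
The remaining cases are $(3,1)$ and $(4,1)$, where the term vanishes by
\eqref{centred}.
\end{proof}

\section{Final remark on centred allocations}

Given an allocation, let $T$ be the point whose cell contains the origin. Moving
the origin to $T$ produces the Palm version of the process \cite{HP}. Given the
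configuration and the cells seen from $T$, the old origin is uniform on the cell
of $T$. So the allocation is centred exactly when the conditional distribution of
$T$, given this view, has mean zero. Theorem \ref{ergodic} thus says that a
stationary ergodic point process can always be recovered from its Palm version by
a shift of conditional mean zero, with no change of measure. For the Poisson
process, such an allocation can give the shift finite variance if and only if
$d\ge5$.

Three refinements are not settled here. For $d\le2$ our allocations use additional
randomness. For $d\le4$, Theorem \ref{lower} fixes the exponent but leaves room for
a logarithmic improvement of the bound $Cr^{-d/2}$. Finally, we do not know whether
the cells can be made connected when $d\ge2$.

\begin{thebibliography}{99}\small

\bibitem{AKT} Ajtai, M., Koml\'os, J. and Tusn\'ady, G. (1984). On optimal
matchings. \emph{Combinatorica} \textbf{4}, 259--264.

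\bibitem{Br} Bronshtein, E.M. (1976). $\varepsilon$-entropy of convex sets and
functions. \emph{Siberian Math. J.} \textbf{17}, 393--398.

\bibitem{CPPR} Chatterjee, S., Peled, R., Peres, Y. and Romik, D. (2010).
Gravitational allocation to Poisson points. \emph{Ann. of Math.} \textbf{172},
617--671.

\bibitem{DFHL} Dereudre, D., Flimmel, D., Huesmann, M. and Lebl\'e, T. (2024).
(Non)-hyperuniformity of perturbed lattices. arXiv:2405.19881.

\bibitem{GJT} Gabrielli, A., Joyce, M. and Torquato, S. (2008). Tilings of space
and superhomogeneous point processes. \emph{Phys. Rev. E} \textbf{77}, 031125.

\bibitem{HHP} Hoffman, C., Holroyd, A.E. and Peres, Y. (2006). A stable marriage
of Poisson and Lebesgue. \emph{Ann. Probab.} \textbf{34}, 1241--1272.

\bibitem{HL} Holroyd, A.E. and Liggett, T.M. (2001). How to find an extra head:
optimal random shifts of Bernoulli and Poisson random fields. \emph{Ann. Probab.}
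\textbf{29}, 1405--1425.

\bibitem{HM} Holroyd, A.E. and Martin, J.B. (2015). Poisson allocations with
bounded connected cells. \emph{Electron. Commun. Probab.} \textbf{20}, 1--8.

\bibitem{HPPS} Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O. (2009).
Poisson matching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45},
266--287.

\bibitem{HP} Holroyd, A.E. and Peres, Y. (2005). Extra heads and invariant
allocations. \emph{Ann. Probab.} \textbf{33}, 31--52.

\bibitem{HS} Huesmann, M. and Sturm, K.-T. (2013). Optimal transport from
Lebesgue to Poisson. \emph{Ann. Probab.} \textbf{41}, 2426--2478.

\bibitem{Kal} Kallenberg, O. (2017). \emph{Random Measures, Theory and
Applications}. Springer.

\bibitem{Kec} Kechris, A.S. (1995). \emph{Classical Descriptive Set Theory}.
Springer.

\bibitem{KLLY} Klatt, M.A., Last, G., Lotz, L. and Yogeshwaran, D. (2025).
Invariant transports of stationary random measures: asymptotic variance,
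hyperuniformity, and examples. arXiv:2506.05907.

\bibitem{Kl} Kloeckner, B. (2018). Empirical measures: regularity is a
counter-curse to dimensionality. arXiv:1802.04038.

\bibitem{LP} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson
Process}. Cambridge University Press.

\bibitem{LT} Last, G. and Thorisson, H. (2015). Construction and characterization
of stationary and mass-stationary random measures on $\R^d$. \emph{Stochastic
Process. Appl.} \textbf{125}, 4473--4488.

\bibitem{Lin} Lindenstrauss, J. (1966). A short proof of Liapounoff's convexity
theorem. \emph{J. Math. Mech.} \textbf{15}, 971--972.

\bibitem{LK} Lotz, L. and Klatt, M.A. (2026). Persistence of asymptotic variance
under transport: from hyperfluctuation to stealthy hyperuniformity.
arXiv:2605.22803.

\bibitem{MT} Mark\'o, R. and Tim\'ar, \'A. (2016). A Poisson allocation of
optimal tail. \emph{Ann. Probab.} \textbf{44}, 1285--1307.

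\bibitem{SW} Schneider, R. and Weil, W. (2008). \emph{Stochastic and Integral
Geometry}. Springer.

\bibitem{St} Strassen, V. (1965). The existence of probability measures with
given marginals. \emph{Ann. Math. Statist.} \textbf{36}, 423--439.

\bibitem{Tal} Talagrand, M. (1994). The transportation cost from the uniform
measure to the empirical measure in dimension $\ge3$. \emph{Ann. Probab.}
\textbf{22}, 919--959.

\bibitem{Th} Thorisson, H. (2000). \emph{Coupling, Stationarity, and
Regeneration}. Springer.

\bibitem{Wu} Wu, L. (2000). A new modified logarithmic Sobolev inequality for
Poisson point processes and several applications. \emph{Probab. Theory Related
Fields} \textbf{118}, 427--438.

\end{thebibliography}
\end{document}
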